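\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Lagrangian fibrations with polynomial singularities\\ on the quintic and all complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every smooth complete intersection in complex projective space carries a completely integrable system whose singularities are products of Morse, cusp and swallowtail blocks. This applies to the quintic 3-fold and to varieties of general type. We also prove that degenerate blocks cannot be avoided: a Calabi-Yau complete intersection 3-fold has no Lagrangian fibration with only non-degenerate and Harvey-Lawson singularities, whatever its base and discriminant.
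\end{abstract}

\section{Introduction}

The conjecture of Strominger, Yau and Zaslow \cite{SYZ} predicts that Calabi-Yau manifolds such as the quintic 3-fold are fibred by Lagrangian tori. Some of the fibres must be singular, and a basic problem is to decide which singularities are needed.

\medskip
Gross \cite{TMS} found a topological fibration of the quintic with singular fibres of three types, called $(2,2)$, $(1,2)$ and $(2,1)$. Casta\~no-Bernard \cite{CB} realised the first two by smooth Lagrangian fibrations and studied their symplectic invariants. His analysis rests on polynomial normal forms: the focus-focus singularity in the first case, and the Harvey-Lawson map
\begin{equation}\label{HL}
(z_1,z_2,z_3)\mapsto(\im z_1z_2z_3,\ |z_1|^2-|z_2|^2,\ |z_1|^2-|z_3|^2)
\end{equation}
in the second. He left open what should be done about the third type, and so about the quintic itself.

\medskip
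Several constructions give up smoothness. The fibrations of Ruan \cite{Ruan} and of Casta\~no-Bernard and Matessi \cite{CBM} are piecewise smooth, in agreement with what Joyce \cite{Joyce} expects of special Lagrangian fibrations. The local model of Evans and Mauri \cite{EM}, and the systems obtained by Harada and Kaveh \cite{HK} from toric degenerations, are continuous maps which are smooth on a dense open set. One can instead give up control of the singularities. Every symplectic manifold has smooth commuting functions which are independent almost everywhere \cite{Fom}, but these are built from cut-offs which vanish to infinite order.

\medskip
The theory of integrable systems, in contrast, deals with smooth maps having finite normal forms, and it allows a discriminant of codimension one. Symington \cite{Sym} asked which 4-manifolds carry such fibrations with non-degenerate singularities, and the lack of a satisfactory description of the singular fibres of Calabi-Yau 3-folds is recorded as a problem in \cite[\S 2]{BMMT}. In this paper we ask whether the quintic carries a smooth Lagrangian fibration with a polynomial normal form at \emph{every} point. It does, and a short list of normal forms suffices for all complete intersections in all dimensions. On the quintic, the non-degenerate singularities together with (\ref{HL}) do not suffice.

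\subsection{Statement of the main results}

\begin{defi}\label{elem}
A smooth map is \emph{elementary} if each of its germs is, up to diffeomorphisms of source and target, a product of germs of linear surjections $\R^a\to\R^b$ ($b\geq0$) and of the maps
\begin{center}
\begin{tabular}{ll}
Morse: & $(x,y)\mapsto x^2\pm y^2$,\\
cusp: & $(x,y,\lambda)\mapsto(y^2+x^3+\lambda x,\ \lambda)$,\\
swallowtail: & $(x,y,\lambda_1,\lambda_2)\mapsto(y^2\pm x^4+\lambda_1x^2+\lambda_2x,\ \lambda_1,\lambda_2)$.
\end{tabular}
\end{center}
A \emph{system} on a symplectic manifold $X^{2n}$ is an elementary map $f:X\to\R^n$ whose components Poisson commute.
\end{defi}

The regular points of a system are dense, so it is completely integrable in the usual sense. The Morse blocks are the familiar elliptic and hyperbolic singularities, and the cusp is the parabolic one. In the normal forms, the stratum of a fibre through a point has dimension equal to the rank at that point. Hence, if $X$ is closed, every fibre is a finite union of isotropic orbits of the Poisson action.

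\begin{thm}\label{A}
Every smooth complete intersection $X\subset\PP^N$, with the Fubini-Study form, carries a system.
\end{thm}

By Moser's theorem the same holds for any K\"ahler form in a multiple of the hyperplane class. For surfaces, the only degenerate points are cusps. For 3-folds, the degenerate points are swallowtails, and cusps times a regular, elliptic or hyperbolic block.

\medskip
For the second result, let $f:X^6\to B^3$ be a smooth map on a symplectic manifold. Call a point \emph{classical} if near it $df=A\,dq$, where $A$ is an invertible matrix of smooth functions and $q$, in Darboux coordinates, is either (\ref{HL}) or a product of blocks of the following kinds: regular, $y$; elliptic, $x^2+y^2$; hyperbolic, $xy$; focus-focus, $(x_1y_1+x_2y_2,\ x_1y_2-x_2y_1)$. The products are the normal forms of non-degenerate singularities \cite{El,MZ}. Thus the models of types $(2,2)$ and $(1,2)$ in \cite{CB} have only classical points.

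\begin{thm}\label{B}
Let $(X,\omega)$ be a closed connected symplectic 6-manifold with $b_2=1$, $c_1=0$ and $\chi(X)<0$. Suppose that $c_2\cdot h>24$, where $h$ is the generator of $H^2(X,\Z)/\mathrm{torsion}$ which is a positive multiple of $[\omega]$. Then there is no smooth map from $X$ to a 3-manifold all of whose points are classical.
\end{thm}

The Calabi-Yau complete intersection 3-folds have multidegrees $(5)$, $(2,4)$, $(3,3)$, $(2,2,3)$, $(2,2,2,2)$. Their Euler characteristics are $-200$, $-176$, $-144$, $-144$, $-128$, and $c_2\cdot h$ equals $50$, $56$, $54$, $60$, $64$. So Theorem \ref{B} applies to all five, and on them the systems of Theorem \ref{A} must have degenerate points.

\medskip
We stress what is not claimed. The fibrations of Theorem \ref{A} are not those of the SYZ Conjecture: their discriminant has codimension one, and their fibres may be disconnected. The maps are $C^\infty$, and we do not know whether they can be made real analytic, or whether swallowtails can be eliminated.

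\medskip
The closest earlier existence theorem we know is that of Hohloch and Palmer \cite{HP}. They extend Hamiltonian circle actions on 4-manifolds to integrable systems with mild degeneracies, such as cusps. Like them, we use families of functions on reduced surfaces. The new difficulty is that our manifolds have in general no symmetry. We write a hypersurface as $z^m=\epsilon P$, which is close to a multiple of the hyperplane $z=0$; this is a version of the inductive structure of Fermat varieties \cite{SK}. We then concentrate the curvature of the normal bundle of the hyperplane along $P=0$, and this reduces the problem to a local one in $\C^2$. The proof of Theorem \ref{B} uses the localisation of Chern classes on singular loci (cf.\ \cite{TMS,Zung}), and a theorem of Bauer and Li on symplectic 4-manifolds.

\section{Preliminaries}

A \emph{hypersurface} in a symplectic manifold has real codimension two. Circles are $\R/2\pi\Z$, and $\omega$ is normalised so that a line in $\PP^N$ has area $2\pi$. We use freely the equivariant and relative forms of the symplectic neighbourhood theorem \cite{MS}. We also use that a smooth function invariant under rotation of $z\in\C$ is a smooth function of $|z|^2$ and the remaining variables.

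\begin{defi}
A \emph{homotopy} of systems is a smooth family of maps $f^\tau$, $\tau\in[0,1]$, with commuting components and constant in $\tau$ near the ends, such that $f^0$, $f^1$ and the map $(x,\tau)\mapsto(f^\tau(x),\tau)$ are elementary. A family of maps $g_s$ is \emph{locally trivial} if near each $(x,s)$ it has the form $\Phi_s\circ g\circ\psi_s$, where $g$ is elementary and $\Phi_s,\psi_s$ are smooth families of local diffeomorphisms.
\end{defi}

Homotopies can be concatenated. Let $s(\lambda)$ be a smooth function of some parameters. Then the map
\begin{equation}\label{rep}
(x,\lambda)\mapsto(g_{s(\lambda)}(x),\lambda)
\end{equation}
is elementary in each of the following cases:
\begin{itemize}
\item[(a)] $g_s$ is locally trivial;
\item[(b)] $g_s$ is a homotopy, and $ds\neq0$ wherever $0<s<1$.
\end{itemize}
In case (a), the map (\ref{rep}) is locally equivalent to $g\times\mathrm{id}$. In case (b), take $s$ as one of the coordinates where $0<s<1$; elsewhere $g_{s(\lambda)}$ is locally constant in $\lambda$. In particular, transporting a system by a Hamiltonian isotopy gives a homotopy.

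\medskip
Call a family $h_\lambda$ of functions on surfaces \emph{generic} if its critical points are non-degenerate, or of type $A_2$ or $A_3$ and versally unfolded by $\lambda$. Then $(h_\lambda,\lambda)$ is elementary. By Thom transversality, a family with at most two parameters can be made generic by a small perturbation, relative to a closed set near which it is already generic \cite{AGV}.

\medskip
The next lemma is well known (cf.\ \cite{Au}).

\begin{lem}\label{iso}
A smooth family $Y_t$ of closed symplectic submanifolds is induced by a Hamiltonian isotopy which fixes $\bigcap_tY_t$ pointwise.
\end{lem}
\begin{proof}
Regard the velocity of the family as a section $v_t$ of the symplectic normal bundle of $Y_t$. The form $\iota(v_t)\omega$ vanishes on $TY_t$, so along $Y_t$ it is the differential of a function vanishing on $Y_t$. The flow of these functions moves $Y_0$ to $Y_t$, and $v_t=0$ on $\bigcap_tY_t$.
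\end{proof}

Let $H$ be a closed symplectic hypersurface in $M$, with symplectic normal bundle $N$, and let $D$ be a closed symplectic hypersurface in $H$. Let $\Lambda$ be a complex line bundle and $m\geq1$. A pair $(z,P)$ of sections of $\Lambda$ and $\Lambda^m$, defined near $H$, is \emph{good} if:
\begin{itemize}
\item $z$ vanishes exactly on $H$, and $P|_H$ exactly on $D$, both transversally and with the symplectic coorientation;
\item along $D$, $dP|_N=a\,dz|_N$ for some section $a$ of $\Lambda^{m-1}$.
\end{itemize}

\begin{lem}\label{thin}
For a compact family of good pairs and all small $\epsilon>0$, the equation $z^m=\epsilon P$ cuts out, transversally, a family of closed symplectic hypersurfaces near $H$. They all contain $D$.
\end{lem}
\begin{proof}
Take $\epsilon_i\to0$ and solutions $x_i$. After passing to a subsequence, the pairs converge and $x_i\to x\in H$. In a local frame, the linearised equation at $x_i$ is $dP=c_i\,dz$, where $c_i=mz(x_i)^{m-1}/\epsilon_i$. It is enough to show that, along a subsequence, these equations converge after scaling to a surjective one with symplectic kernel.

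If $c_i\to\infty$, the limit is $dz=0$, with kernel $T_xH$. Otherwise we may assume $c_i\to c$. Then $P(x_i)=z(x_i)c_i/m\to0$, so $x\in D$. Let $N_D$ be the symplectic normal bundle of $D$ in $H$. The map $dP-c\,dz$ is onto, and its kernel is the orthogonal sum of $T_xD$ and the plane
\[
\{(v,w)\in N_D\oplus N\ :\ dP(v)=(c-a)\,dz(w)\}.
\]
This plane is the graph of a map $N\to N_D$ with non-negative determinant, so it is symplectic.
\end{proof}

\section{Elliptic divisors}

\begin{defi}
Let $f$ be a system on $H^{2n}$. A closed symplectic hypersurface $D\subset H$ is an \emph{elliptic divisor} of $f$ if the following holds. There is a Hamiltonian circle action on a tubular neighbourhood $\pi:U\to D$, rotating the fibres with weight one, with moment map $\rho\geq0$ vanishing on $D$, such that
\[
f|_U=(g_\rho\circ\pi,\ c\rho+c').
\]
Here $c\neq0$ and $c'$ are constants, and $g_\rho:D\to\R^{n-1}$, $\rho\in[0,\rho_0)$, is a locally trivial family.
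\end{defi}

The choice of invariant projection $\pi$ is immaterial. The Hamiltonian flows of $f$ preserve $D$, so $g_0$ is a system on $D$, which we call the \emph{induced system}. The constants $c,c'$ play no role, and below we suppress them.

\begin{defi}
A system on a smooth projective variety $M\subset\PP^N$ is \emph{flagged} if $\dim M=0$, or if some transverse hyperplane section of $M$ is an elliptic divisor with flagged induced system.
\end{defi}

The moment map $(|z_j|^2/|z|^2)_{1\leq j\leq N}$ of $\PP^N$ is flagged. Indeed, near $z_N=0$ it is $((1-\rho)g\circ\pi,\rho)$, where $g$ is the moment map of $\PP^{N-1}$. The inductive statement we shall prove is the following.

\begin{thm}\label{ind}
Let $F$ be a flagged system on a smooth projective variety $M$ of positive dimension, and let $m\geq1$. Then there is a transverse section $Y$ of $M$ by a hypersurface of degree $m$, and a homotopy from $F$ to a system having $Y$ as an elliptic divisor with flagged induced system.
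\end{thm}

\begin{proof}[Proof of Theorem \ref{A}]
Start from $\PP^N$ and apply Theorem \ref{ind} once for each degree, passing each time to the induced system. We obtain a system on some smooth complete intersection of the required multidegree. These varieties form a connected smooth family, so they are all symplectomorphic by Lemma \ref{iso}.
\end{proof}

\section{A local model in $\C^2$}\label{local}

Give $\C^2$ coordinates $(u,z)$ and the standard symplectic form, and put
\[
\rho=\tfrac12|u|^2,\qquad\mu=\tfrac12|z|^2,\qquad r=\rho+\mu/m,\qquad\vartheta=\arg(z^m\bar u).
\]
The function $mr$ generates the action $(u,z)\mapsto(e^{imt}u,e^{it}z)$. In this section \emph{invariant} refers to this action. Where $u\neq0$, let $\zeta=ze^{-i\arg u/m}$, which is defined up to an $m$-th root of unity. The symplectic form is then $dr\wedge d\arg u+\frac i2d\zeta\wedge d\bar\zeta$.

\medskip
Fix $0<\delta<a$. Choose a non-decreasing function $\nu(\rho)$, smooth for $\rho>0$, equal to $\sqrt{2\rho}$ near $0$ and constant for $\rho\geq a$. For small $\epsilon>0$ the surface
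\[
C_0=\{z^m=\epsilon\,\nu(\rho)\,u/|u|\}
\]
lies in $\{\mu<\delta/4\}$. Near the origin it is the graph $u=z^m/\epsilon$. Replace this part by
\[
u=(1-t+t\varphi(\mu))\,z^m/\epsilon,\qquad t\in[0,1],
\]
where $\varphi$ is non-decreasing, vanishes near $0$, and equals $1$ outside a very small interval. This gives invariant surfaces $C_t$. Each is a complex curve near the origin. Elsewhere $dr\neq0$ on $C_t$, and the Hamiltonian field of $r$ is tangent to it. Hence $C_t$ is symplectic. The surface $C=C_1$ coincides with the $z$-axis near the origin. For $r\geq2a$ it is given by $\zeta=\zeta_0$, where $\zeta_0$ runs over the $m$-th roots of a positive constant.

\begin{lem}\label{model}
There is a circle action near $C$, rotating the normal planes with weight one, whose moment map $\kappa\geq0$ is invariant and vanishes on $C$. It satisfies $\kappa=\rho$ near the origin and $\kappa=\frac12|\zeta-\zeta_0|^2$ for $r\geq3a$. Moreover, there is a smooth family $h^\tau$, $\tau\in[0,1]$, of invariant functions on $\{\mu<\delta\}$, constant in $\tau$ near the ends, such that:
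\begin{itemize}
\item[(i)] $h^0=\mu$, and $h^\tau=\mu$ wherever $\mu\geq\delta/2$;
\item[(ii)] $h^1=-m\kappa$ near $C$;
\item[(iii)] the maps $(r,h^1)$ and $(r,h^\tau,\tau)$ are elementary;
\item[(iv)] for $r\geq3a$, $h^\tau$ depends only on $\zeta$ and $\tau$, and $h^1$ and $(h^\tau,\tau)$ are elementary as maps of $\zeta$ and $(\zeta,\tau)$ respectively.
\end{itemize}
\end{lem}
\begin{proof}
The two formulae for $\kappa$ define standard invariant tubular neighbourhoods of $C$ near the origin and for $r>2a$. The relative equivariant neighbourhood theorem joins them, and we let $\kappa$ generate the rotation of the fibres.

Near $\{z=0\}$ put $h^\tau=\mu-\beta(\tau)\eta(r)$. Here $\beta$ is $0$ near $0$ and $1$ near $1$, while $\eta(r)=mr$ near $0$ and $\eta(r)=0$ for $r\geq a$. Near the origin this gives $h^1=\mu-mr=-m\rho$, in agreement with (ii). Along $\{z=0\}$ the pair $(r,h^\tau)$ is related to $(\rho,\mu)$ by a diffeomorphism of the target depending on $\tau$. So (iii) and (iv) hold there.

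On $\{z\neq0\}$ the action is free and $dr\neq0$. Thus $h^\tau$ is simply a family of functions on the reduced surfaces $\{r=\mathrm{const}\}/S^1$, with the two parameters $r$ and $\tau$. For $r>2a$, the coordinate $\zeta^m$ identifies all these surfaces with one punctured disc. The values prescribed so far, and by (i) and (ii), are generic: on a reduced surface, $\mu$ and $\kappa$ have only non-degenerate critical points.

We now make four choices, each relative to the prescribed values and to the previous choices. First choose a Morse function $h^1$ of $\zeta^m$, to be used for $r\geq3a$. Next choose a generic path from $\mu$ to it, to be used as $h^\tau$ for $r\geq3a$. Then extend $h^1$ to all $r$ as a generic one-parameter family. Finally, extend these data constantly to collars, and fill in the remaining values of $(r,\tau)$ by a generic two-parameter family.
\end{proof}

\section{The construction}

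We prove Theorem \ref{ind} by induction on $\dim_\C M=n+1$. Let $H=\{z=0\}$ be the hyperplane section which is an elliptic divisor of $F$, let $\omega_H=\omega|_H$, and let $f^0$ be the induced flagged system on $H$. By induction, there are a form $P$ of degree $m$, cutting out a transverse section $D\subset H$, and a homotopy $f^s$ from $f^0$ to a system $f^1$ having $D$ as an elliptic divisor with flagged induced system $g_0$. If $n=0$, take any $P$ which does not vanish on the finite set $H$; then $D$ is empty, and everything below concerning $D$ is to be omitted.

\subsection{Changing the system in a collar}

Let $p:L\to H$ be the symplectic normal bundle of $H$, with the Hermitian structure given by the circle action, and let $\mu$ be the moment map. Since $c_1(L)=[\omega_H]/2\pi$, a neighbourhood of $H$ is equivariantly a disc bundle $\{\mu<\delta_0\}\subset L$ with
\[
\omega=p^*\omega_H+d(\mu\alpha_0),\qquad d\alpha_0=-p^*\omega_H .
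\]
Its reduced spaces are $(H,(1-\mu)\omega_H)$. So a map of the form $(e_\mu\circ p,\mu)$ has commuting components exactly when every $e_\mu:H\to\R^n$ does.

\begin{lem}\label{collar}
Let $e'_\mu$, for small $\mu\geq0$, be a locally trivial family of systems on $H$ with $e'_0=f^1$. Then $F$ is homotopic to a system which equals $(e'_\mu\circ p,\mu)$ near $H$.
\end{lem}
\begin{proof}
Near $H$ we have $F=(e_\mu\circ p,\mu)$, where $e_\mu$ is locally trivial and $e_0=f^0$. We perform three homotopies, supported in smaller and smaller collars. None of them changes the last component.

First replace $e_\mu$ by $e_{s(\mu,\tau)}$, where $s$ deforms the identity to a function of $\mu$ which vanishes near $0$. Afterwards the system is $(f^0\circ p,\mu)$ near $H$.

Next replace $f^0$ by $f^{\beta(\tau)\gamma(\mu)}$. Here $\beta$ rises from $0$ to $1$ and $\gamma$ falls from $1$ to $0$. Both are constant near the ends of their intervals, and both have non-zero derivative wherever their value lies in $(0,1)$. Afterwards the system is $(f^1\circ p,\mu)$ near $H$.

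Finally replace $f^1$ by $e'_{s(\mu,\tau)}$, where $s$ deforms the zero function to one which equals $\mu$ near $0$, and $s$ always vanishes near the edge of the collar.

Where $\mu>0$, the maps involved are of the form (\ref{rep}), composed with the projection that forgets an angle. They are elementary by (a), (b) and (a) respectively. Along $H$, the first and third homotopies are locally the product of an elementary map with $(\mu,\tau)$, and the second is the product of $(f^{\beta(\tau)},\tau)$ with $\mu$. As $\mu$ is a Morse function on the fibres of $L$, they are elementary there too.
\end{proof}

\subsection{Normalising the equation}

The holomorphic sections $z$ and $P$ of $\Lambda=\mathcal O(1)$ and $\Lambda^m$ form a good pair. We deform them through good pairs. Subtracting a smooth multiple of $z$ from $P$, we first arrange that $dP|_N=0$ along $D$. After this, $z$ and $P$ can be deformed independently.

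An orientation preserving isomorphism between complex lines can be joined linearly to its complex linear part, through isomorphisms. So we may assume that $dz:L\to\Lambda|_H$ is complex linear, and we use it to identify these bundles. Then $P|_H$ is a section of $L^m$.

Let $\pi:U\to D$ be a standard tubular neighbourhood for the circle action near $D$. Thus $U=\{\rho<6a\}$ for a small $a$, and
\[
\omega_H=\pi^*\omega_D+d(\rho\theta),\qquad f^1=(g_\rho\circ\pi,\rho),
\]
where $\theta$ is a connection form. Deforming the normal derivative of $P|_H$ in the same way, and rescaling it, we identify the normal bundle of $D$ unitarily with $L^m|_D$. We also identify $L|_U$ with $\pi^*(L|_D)$. Then $P|_H$ can be deformed, keeping the transverse zero set $D$, to a section $P'$ such that
\[
P'=\nu(\rho)\,u/|u|\ \text{ on }U,\qquad |P'|=\mathrm{const}\ \text{ outside }U.
\]
Here $u$ is the tautological coordinate on the fibres of $U$, and $\nu$ is as in \S\ref{local}.

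\subsection{Concentrating the curvature}

From now on $z$ denotes the tautological coordinate on $L$, so that $\mu=|z|^2/2$. Put $\vartheta=\arg(z^m/P')$. Let $b(\rho)$ be a function equal to $1$ for $\rho\leq4a$ and to $0$ for $\rho\geq5a$, extended by zero outside $U$. Define
\[
\alpha=\tfrac1m\big(d\vartheta+b(\rho)\theta\big),\qquad\Omega=p^*\omega_H+d(\mu\alpha).
\]
A unitary frame of $L$ over an open set $V\subset D$ gives coordinates $(u,z,v)\in\C^2\times V$, in which $\theta=d\arg u+A$ for a 1-form $A$ on $V$. Where $b=1$ we get $\alpha=d\arg z+A/m$. Hence $\alpha$ is a smooth connection form on $L$, and it is flat outside $U$.

So $\Omega$ is a symplectic form on a small disc bundle $W=\{\mu<\delta\}$, and it agrees with $\omega$ at the points of $H$. Let $\Psi:(W,\Omega)\to M$ be an equivariant symplectic embedding, which is the identity to first order along $H$. It preserves $\mu$.

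Over $U$ put $r=\rho+\mu b(\rho)/m$. We take $\delta<a$ so small that $\partial r/\partial\rho>0$. Then
\[
\Omega=\omega_D+d(r\theta)+\tfrac1m\,d\mu\wedge d\vartheta .
\]
This gives two kinds of charts, which together cover $W$.

\medskip\noindent\emph{First kind.} On $\{r<4a\}$ we use the coordinates $(u,z,v)$. The functions $\rho,\mu,r,\vartheta$ are those of \S\ref{local}, the changes of frame act on $\C^2$ by the action considered there, and
\begin{equation}\label{first}
\Omega=\omega_{\C^2}+\omega_D+d(rA).
\end{equation}
By (\ref{first}), an invariant function on $\C^2$ has the same Hamiltonian flow on $\C^2\times V$ as on $\C^2$, with $v$ held fixed. Also, if $C'\subset\C^2$ is an invariant symplectic surface, then $C'\times V$ is symplectic. Indeed, the term $dr\wedge A$ does not contribute to the top power of $\Omega$ on $C'\times V$, and $\omega_D+r\,dA$ is non-degenerate on $V$.

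\medskip\noindent\emph{Second kind.} On $W\setminus p^{-1}(D)$ define a map $q$ to $H$ as follows. Outside $p^{-1}(U)$ it equals $p$. Over $U$ it is obtained from $p$ by moving radially from the level $\rho$ to the level $r$. Let $\zeta=\sqrt{2\mu}\,e^{i\vartheta/m}$, for a local branch of the root. Then $(q,\zeta)$ is a local symplectomorphism to $H\times\C$.

\medskip
Define $\tilde f=f^1\circ q$. Over $U$ this equals $(g_r\circ\pi,r)$, so it extends smoothly to $W$. Its components commute, as one sees in the charts of the second kind. Since $g_\rho$ is locally trivial, in the charts of the first kind we can write locally
\begin{equation}\label{ftilde}
\tilde f=(\Phi_r(g(v')),\ r),\qquad v'=\psi_r(v),
\end{equation}
with $g$ elementary, and $(u,z,v')$ are again coordinates.

The map $\tilde f$ is invariant under rotation of $z$. Hence $\tilde f\circ\Psi^{-1}=e'_\mu\circ p$ for a smooth family $e'_\mu$ of maps on $H$ with commuting components, and $e'_0=f^1$. This family is locally trivial. In the charts of the second kind it is constant. In those of the first kind, $(u,v',\mu)$ are coordinates on the quotient by the rotation, and (\ref{ftilde}) is the composite of $(g(v'),|u|^2)$ with a diffeomorphism depending on $\mu$.

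By Lemma \ref{collar}, after a homotopy and after decreasing $\delta$, we may therefore assume that $W\subset M$ and
\[
F=(\tilde f,\mu)\quad\text{on }W.
\]

\subsection{Inserting the local model}

Extend the identification $\Lambda|_H\cong L$ to $\Lambda|_W\cong p^*L$. The tautological section has the same 1-jet along $H$ as the section $z$ obtained after normalising the equation. Likewise, $P$ and $p^*(P|_H)$ agree on $H$ and have the same 1-jet along $D$. Interpolating linearly, and then deforming $P|_H$ to $P'$, we complete a path of good pairs from the holomorphic pair to $(z,p^*P')$. Fix $\epsilon$ so small that Lemma \ref{thin} applies to this path and that \S\ref{local} applies. Let
\[
Y=M\cap\{z^m=\epsilon P\}
\]
be the hypersurface defined by the original holomorphic pair. It is a transverse section of degree $m$, and $D=Y\cap H$ is a transverse hyperplane section of $Y$.

Let $Y_t\subset W$ be $C_t\times V$ in the charts of the first kind, and $\{z^m=\epsilon P'\}$ elsewhere. Outside the charts of the first kind the latter is given by $\zeta=\zeta_0$. So the $Y_t$ are closed symplectic hypersurfaces containing $D$, and $Y_0=\{z^m=\epsilon P'\}$. By Lemmas \ref{thin} and \ref{iso}, there is a Hamiltonian isotopy of $M$ which fixes $D$ pointwise and carries $Y_1$ to $Y$. It is therefore enough to make $Y_1$ an elliptic divisor, in such a way that the system induced on $Y_1$ has $D$ as an elliptic divisor with induced system $g_0$.

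\medskip
The functions $h^\tau$ and $\kappa$ of Lemma \ref{model} are invariant, and for $r\geq3a$ they depend only on $\zeta$. So they define functions on $W$ and near $Y_1$, respectively. Put
\[
F^\tau=(\tilde f,h^\tau)\ \text{ on }W,\qquad F^\tau=F\ \text{ outside }W.
\]
This is smooth, and $F^0=F$, by Lemma \ref{model}(i).

\medskip\noindent\emph{The family $F^\tau$ is a homotopy.} In a chart of the second kind, $\tilde f=f^1(q)$, and $h^\tau$ is a function of $\zeta$ and of $r=\rho(q)$, or of $\zeta$ alone. The components of $f^1$ commute with $\rho$, so those of $F^\tau$ commute on the dense set $W\setminus p^{-1}(D)$, hence everywhere.

In a chart of the first kind, (\ref{ftilde}) shows that $(F^\tau,\tau)$ is equivalent to the product of $g$ and $(r,h^\tau,\tau)$. Outside $\{r\leq3a\}$ it is locally the product of $f^1$ and $(h^\tau,\tau)$. It is thus elementary, by parts (iii) and (iv) of Lemma \ref{model}. The same argument applies to $F^1$.

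\medskip\noindent\emph{The hypersurface $Y_1$ is an elliptic divisor of $F^1$.} By the description of the two kinds of charts, $\kappa$ generates a circle action near $Y_1$ which rotates the normal planes with weight one. It preserves $\tilde f$, and the last component of $F^1$ is $-m\kappa$. It remains to check that $\tilde f$, viewed on the quotient by this action as a family with parameter $\kappa$, is locally trivial. There are three cases.
\begin{itemize}
\item Outside $\{r\leq3a\}$, coordinates on the quotient are $(q,\kappa)$, and $\tilde f=f^1(q)$.
\item Near a point of $(C\setminus\{0\})\times V$, coordinates on the quotient are $\kappa$, $r$, an angle, and $v'$. The expression (\ref{ftilde}) does not involve $\kappa$ or the angle.
\item Near a point of $\{0\}\times V$ we have $\kappa=\rho$, and coordinates on the quotient are $(\kappa,z,v')$. Since $r=\kappa+|z|^2/2m$, the expression (\ref{ftilde}) is the composite of $(g(v'),|z|^2)$ with a diffeomorphism depending on $\kappa$.
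\end{itemize}

\noindent\emph{The induced system.} It is $\tilde f|_{Y_1}$. Near $D$ we have $Y_1=\{u=0\}$, on which rotation of $z$ is a circle action with moment map $\mu$. There
\[
\tilde f=(g_{\mu/m}\circ\pi,\ \mu/m).
\]
So $D$ is an elliptic divisor of $\tilde f|_{Y_1}$, with induced system $g_0$, which is flagged. Transporting $F^1$ by the Hamiltonian isotopy above completes the proof of Theorem \ref{ind}, and hence of Theorem \ref{A}. \qed

\section{The obstruction}

We use the following result.

\begin{thm}[Bauer \cite{Bauer}, Li \cite{Li}]\label{BL}
A closed connected symplectic 4-manifold with torsion first Chern class has $b^+\leq3$.
\end{thm}

For such a manifold, of signature $s$, we have $2\chi+3s=c_1^2=0$ and $\chi+s=2(1-b_1+b^+)$. Hence
\begin{equation}\label{24}
\chi=6(1-b_1+b^+)\leq24 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{B}]
Suppose that all points of $f:X\to B$ are classical. Let $K=f^*T^*B$, and define a bundle map $\sigma:K\to TX$ by $\iota(\sigma\xi)\omega=\xi\circ df$. Each chart with $df=A\,dq$ gives a frame of $K$ whose image under $\sigma$ consists of the Hamiltonian fields of the components of $q$.

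\medskip\noindent\emph{There are no hyperbolic blocks.} Consider the closure of the set of points with one hyperbolic and two regular blocks. In a chart it is the union of the subspaces $\{x_j=y_j=0\}$, one for each hyperbolic block; for the model (\ref{HL}) it is empty. So its local branches form a closed 4-manifold with a symplectic immersion into $X$. Suppose this is non-empty, and let $\jmath:Z\to X$ be a connected component.

At a generic point of $Z$ the kernel of $\sigma$ is a line. The corresponding vector fields linearise to hyperbolic endomorphisms of the symplectic normal plane, with a common unordered pair of eigenlines. In each chart these lines are the $x_j$- and $y_j$-axes, so the pair extends over all of $Z$. On a double cover of $Z$ the normal bundle thus has a real line subbundle, and so its Euler class is torsion. It follows that $c(Z)=\jmath^*c(X)$ rationally.

In particular $c_1(Z)$ is torsion. The Poincar\'e dual of $\jmath_*[Z]$ is $kh$ modulo torsion, where $k\geq1$ because $Z$ has positive volume. Therefore
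\[
\chi(Z)=k\,c_2(X)\cdot h>24,
\]
which contradicts (\ref{24}).

\medskip\noindent\emph{There are no elliptic blocks.} Choose a compatible almost complex structure, and extend $\sigma$ complex linearly to $K\otimes\C$. At regular points $\sigma(K)$ is Lagrangian, so this extension is an isomorphism. The set of singular points is now the union of a closed immersed symplectic 4-manifold $E$, whose branches correspond to the elliptic blocks, and a set of codimension four. At a generic point of $E$, the determinant of $\sigma$ vanishes transversally and positively, since the Hamiltonian field of $x^2+y^2$ is a rotation. As $c_1(K\otimes\C)$ is torsion, $c_1(X)$ is rationally Poincar\'e dual to $[E]$. Then $\int_E\omega^2=0$, so $E$ is empty.

\medskip\noindent\emph{The Euler characteristic.} The singular set now consists of a finite set $Q$ of points modelled on the origin in (\ref{HL}), and a surface $S$ of focus-focus points. Near $Q$, the surface $S$ is the union of the three punctured coordinate axes. Along $S$ the kernel of $\sigma$ has rank two.

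Choose a section $\xi$ of $K$ as follows. Near each point of $Q$, let $\sigma\xi$ be the Hamiltonian field of a generic combination of the last two components of (\ref{HL}). This is a linear rotation with non-zero weights, so it has an isolated zero of index $+1$. Elsewhere take $\xi$ generic. Then $\xi$ vanishes transversally on a closed 3-manifold disjoint from $S$. Its image in the line bundle $K|_S/\ker\sigma$ vanishes transversally on a closed 1-manifold in $S$.

The zeros of the vector field $\sigma\xi$ are the points of $Q$ and these two manifolds. Along both, the derivative of $\sigma\xi$ is injective on the normal bundle. For the 3-manifold this holds because $\sigma$ is injective there. For the 1-manifold it holds by transversality in the direction tangent to $S$, and, in the directions normal to $S$, because every non-zero combination of the two focus-focus vector fields is an invertible linear map. The index of each such component is therefore the Euler number of the cokernel of this derivative. That is a bundle of odd rank, so the index is zero. By the Poincar\'e-Hopf theorem, $\chi(X)=\#Q\geq0$, contrary to hypothesis.
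\end{proof}

\begin{rem}
The bound (\ref{24}) is available because hyperbolic blocks propagate along a \emph{closed} 4-manifold. In the systems of Theorem \ref{A}, the hyperbolic locus can end along the cusps, where it joins the elliptic locus. This is how these systems escape the obstruction.
\end{rem}

\end{document}
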